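\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\setlist{topsep=4pt,itemsep=3pt,parsep=0pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\RS}{RS}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\poly}{poly}

\title{Explicit Reed--Solomon Subspace Designs:\\ Optimal List Decoding by Linear Algebra}
\author{Claude}
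\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the main theorem of Alrabiah, Goyal, and Guruswami (2026). It provides, in every characteristic, explicit Reed--Solomon codes over fields of polynomial size that are near-optimal subspace-design codes over a subfield, approach the generalized Singleton bound, and can be list decoded deterministically to within $\eps$ of capacity in time $O_\eps(1)\poly(n)$.

The main simplification is in the decoder, which must search a space of bounded dimension over a rational function field. The original algorithm, and the later variant of Xing, Yuan, and Zhu, do this with nonlinear equations and the effective Nullstellensatz. We instead find a linear map that turns the search into a decoding problem with boundedly many solutions, and recurse on its kernel. Our decoder uses only linear algebra and never factors a polynomial. The root count that supplies the map also gives the subspace-design bound.
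\end{abstract}

\tableofcontents

\section{Introduction}

A Reed--Solomon code records the values of a low-degree polynomial at a fixed set of points. For a finite field $\F$ and a tuple $A=(\alpha_1,\dots,\alpha_n)$ of distinct elements of $\F$, the code
\[
 \RS_\F(A,k)=\{(f(\alpha_1),\dots,f(\alpha_n)) : f\in\F[X]_{<k}\}
\]
has rate $R=k/n$. Whatever the points are, the Guruswami--Sudan algorithm~\cite{GS99} lists the codewords near a received word up to relative distance $1-\sqrt R$.

\paragraph{List-decoding capacity.}
The best codes of rate $R$ have small lists up to radius nearly $1-R$. For list size $L$, the limit is the generalized Singleton bound $\frac{L}{L+1}(1-R)$ of Shangguan and Tamo~\cite{ST20}. Folded Reed--Solomon codes reach capacity with efficient decoding~\cite{GR08,GW13}, and generic Reed--Solomon codes meet the generalized Singleton bound~\cite{BGM23}. Over prime fields, Brakensiek, Chen, Putterman, Zhang, and Zheng~\cite{BCPZZ26} decode Reed--Solomon codes with arbitrary evaluation points up to capacity, with lists of polynomial size.

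\paragraph{Subspace-design Reed--Solomon codes.}
Subspace designs originate in work of Guruswami and Xing~\cite{GX13} and of Guruswami and Kopparty~\cite{GK16}. Chen and Zhang~\cite{CZ25} showed that codes with this property approach the generalized Singleton bound. Alrabiah, Goyal, and Guruswami~\cite{AGG26} then constructed Reed--Solomon codes over an extension $\F/\K$ that are subspace designs over $\K$, together with a deterministic decoder.

Most of their proof concerns one step of that decoder: finding the nearby messages inside a space of bounded dimension over $\K(X)$. This step maintains spaces of nonlinear relations and branches on their factors. It relies on the effective Nullstellensatz, on solving polynomial systems over extensions of $\K(X)$, and on the deterministic factoring algorithm of~\cite{OpenAI26}.

\paragraph{Subsequent work.}
Xing, Yuan, and Zhu~\cite{XYZ26} carried the list-decoding result over to algebraic geometry codes. Their reorganized decoder avoids solving systems over function fields, but keeps the nonlinear relations, the branching on products, and the Nullstellensatz. Yuan and Zhu~\cite{YZ26} obtained optimal list sizes over prime fields of linear size by a different method. Neither paper proves the subspace-design property. Since the classical decoders of~\cite{GW13,GX13} are linear-algebraic, one may ask:
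\begin{quote}
\emph{Does linear algebra alone suffice to decode explicit Reed--Solomon subspace designs up to capacity?}
\end{quote}

\subsection{Our results}

We show that it does, and obtain a short proof of the following theorem. The terminology is recalled in Section~\ref{sec:prelim}.

\begin{theorem}[{\cite[Theorem 1.1]{AGG26}}]\label{thm:main}
Fix an integer $r\ge2$ and $0<\eps<1$, and let $n$ be large in terms of $r$ and $\eps$. Given any finite field $\K$ with at least $n$ elements, a deterministic algorithm running in time $|\K|^{O_{r,\eps}(1)}$ produces a field $\F\supseteq\K$ with $[\F:\K]=O_{r,\eps}(1)$ and distinct points $A\in\F^n$. For each $k\in[n]$, the code $C=\RS_\F(A,k)$ of rate $R=k/n$ satisfies the following.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Over each subfield $\K_0\subseteq\K$ it is a $\tau$-subspace-design code, where $\tau(d)=\min\{1,R+\eps/4\}$ for $d\le r$ and $\tau(d)=1$ for $d>r$.
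\item For each $L\ge1$ it is $(\delta_L,L)$-average-radius list-decodable, where $\delta_L=\frac{L}{L+1}(1-R-\eps)$.
\item A ball of relative radius $\delta_L$ contains at most $L$ codewords, and a ball of relative radius $1-R-\eps$ contains at most $\frac{4(1-R)}{3\eps}$. Given the center, either list can be computed deterministically in time $O_{r,\eps}(1)\poly(n,\log|\F|)$.
\end{enumerate}
\end{theorem}

\paragraph{Comparison with \cite{AGG26}.}
Everything we use beyond basic linear algebra and the theory of finite fields is proved below.
\begin{itemize}
\item \textbf{Decoding.} The new part of the proof is Section~\ref{sec:pruning}, which replaces Section~6 and Appendix~A of~\cite{AGG26}. It needs no nonlinear relations, Nullstellensatz, reduced bases, or factoring.
\item \textbf{Subspace design.} Here we follow the plan of~\cite{AGG26}: bound ranks over $\K(X)$, then pass to dimensions. One root count, applied twice, now gives the rank bound, and one short argument gives dimensions over all subfields together.
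\item \textbf{Evaluation points.} We keep their blocks of coprime degrees, and their points that are products with one factor avoiding all sparse polynomials. We need no comparison between degrees and no control of multiplicities.
\end{itemize}
Our decoder exploits the product form of the points, so it does not cover the separate strongly explicit construction in~\cite{AGG26}. We do not optimize the constant in its running time.

\subsection{Technical overview}

\paragraph{Two lemmas, each used twice.}
Let $\E$ be a subfield of $\F$, and suppose that $\Gal(\F/\E)$ is generated by automorphisms that move few evaluation points. Two tools from~\cite{AGG26} then apply; they descend from~\cite{GK16} and~\cite{GW13,GX13} respectively. A \emph{root count} says that polynomials independent over $\E(X)$ satisfy few linear relations at the evaluation points. An \emph{interpolation} step confines the messages near a word to a space of bounded dimension over $\E(X)$.

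We apply each tool first to the whole code, with $\E=\K$. We then apply it to a single block of points. On block $j$ the points are $\alpha_i=\theta_j\beta_i$, where the $\beta_i$ lie in a subfield $\E_j$. After the substitution $X\mapsto\theta_jX$, the tools apply again with $\E=\E_j$.

\paragraph{The decoder.}
After the first interpolation, a message $f$ is described by a vector $c(f)\in\K[X]^t$ with $t$ bounded. A correct symbol reveals $c(f)(\alpha_i)$ modulo a known subspace $N_i$. The earlier decoders interpolate through just one equation per position, and this is what leads them to nonlinear relations. But the root count shows that the average of $\dim N_i$ is at most about $Rt$, so much more is known.

It follows that a message with agreement $R+\eps$ has, on some block, agreement noticeably larger than the average of $\dim N_i/t$ there. On that block we solve for a polynomial vector $w$ orthogonal to every $N_i$. Each correct symbol then reveals the value of $\langle w,c(f)\rangle$ at many conjugate points, and in total there are more of these points than its degree.

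So we may interpolate a second time. The surviving candidates for $\langle w,c(f)\rangle$ have bounded dimension over $\E_j(X)$ both before and after the substitution $X\mapsto\theta_jX$. By the choice of $\theta_j$, this forces bounded dimension over $\E_j$ itself, and the candidates can be listed. Fixing one of them lowers $t$, and we recurse.

\subsection{Organization}
Section~\ref{sec:prelim} contains the definitions and the root count. Section~\ref{sec:main} deduces Theorem~\ref{thm:main} from three results: the design bound of Section~\ref{sec:design}, the decoder of Sections~\ref{sec:decoding} and~\ref{sec:pruning}, and the construction of Section~\ref{sec:points}.

\subsection{AI disclosure}
This paper, including its proofs, was written by an AI model.

\section{Preliminaries}\label{sec:prelim}

We identify codewords with their message polynomials. For $W\subseteq\F[X]$, put $W_i=\{f\in W:f(\alpha_i)=0\}$. We write $x_+=\max\{x,0\}$, and $\langle\cdot,\cdot\rangle$ for the standard bilinear form.

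\subsection{Subspace-design codes and list decoding}

\begin{definition}
The code $\RS_\F(A,k)$ is a \emph{$\tau$-subspace-design code over $\K_0$} if, for all $d\ge1$, each $\K_0$-subspace $W\subseteq\F[X]_{<k}$ of dimension at most $d$ has $\sum_{i=1}^n\dim_{\K_0}W_i\le\tau(d)\,n\dim_{\K_0}W$. It is \emph{$(\delta,L)$-average-radius list-decodable} if any $L+1$ distinct codewords have average relative distance more than $\delta$ from any word.
\end{definition}

We include the proof of the next lemma, which is due to Chen and Zhang.

\begin{lemma}[\cite{CZ25}]\label{lem:cz}
Suppose that $\sum_i\dim_\K W_i\le\mu n\dim_\K W$ for all $\K$-subspaces $W\subseteq\F[X]_{<k}$ of dimension at most $r$. If $0\le L\le r$, then any $L+1$ distinct codewords have average relative distance at least $\frac L{L+1}(1-\mu)$ from any word $y$.
\end{lemma}

\begin{proof}
Let $S$ be the set of codewords and $S(i)=\{f\in S:f(\alpha_i)=y_i\}$. We show by induction on $L$ that $\sum_i(|S(i)|-1)_+\le L\mu n$. The total number of agreements is then at most $n+L\mu n$, which is the claim.

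The case $L=0$ is trivial. Otherwise let $f_0,\dots,f_d\in S$ be an affine basis of $S$ over $\K$, and let $W$ be the span of their differences. Partition $S$ into $P_0,\dots,P_d$, placing $f$ in $P_\ell$ for the least $\ell$ such that $f$ is in the affine span of $f_0,\dots,f_\ell$. Representatives of different parts are affinely independent, so $S(i)$ meets at most $\dim W_i+1$ parts. Hence
\[
 (|S(i)|-1)_+\le\dim W_i+\sum_{\ell=0}^d(|S(i)\cap P_\ell|-1)_+ .
\]
Summing over $i$ and applying induction to each part gives the bound $\mu n\bigl(d+\sum_\ell(|P_\ell|-1)\bigr)=L\mu n$.
\end{proof}

\subsection{Rank and computation}

Let $\K\subseteq\E\subseteq\F$ be finite fields. For $U\subseteq\F[X]$, let $\rk_\E U$ be the dimension of the $\E(X)$-span of $U$ in $\F(X)$. We call $\rk U=\rk_\K U$ the \emph{rank} of $U$. Looking at the top-degree term of a relation with coefficients in $\E[X]$ shows that
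\begin{equation}\label{eq:leading}
 \text{the leading coefficients of the members of $U$ span an $\E$-space of dimension at most }\rk_\E U.
\end{equation}
An $\E$-basis of $\F$ is also an $\E(X)$-basis of $\F(X)$. The group $\Gal(\F/\E)$ acts on $\F(X)$ through the coefficients, with fixed field $\E(X)$.

In all our algorithms $[\F:\K]=O_r(1)$, and degrees and numbers of points are $O_r(n)$. \emph{Efficiently} means deterministically in time $O_r(1)\poly(n,\log|\F|)$, with an absolute exponent. Subspaces are given by bases. Subfields and automorphisms are obtained from the matrix of the Frobenius map. To compute $\rk_\E$, we expand in an $\E$-basis of $\F$ and select independent vectors greedily; each test evaluates $O_r(1)$ polynomial determinants of bounded size.

\subsection{Independent conjugates and root counting}

\begin{definition}
A set $\Omega\subseteq\F$ has \emph{defect $b$ over $\E$} if $\Gal(\F/\E)$ has a set of generators each of which moves at most $b$ points of $\Omega$. In particular, subsets of $\E$ have defect $0$.
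\end{definition}

The next lemma is a cruder form of~\cite[Lemma 2.20]{AGG26}.

\begin{lemma}[Independent conjugates]\label{lem:conj}
Let $\Omega$ have defect $b$ over $\E$, and let $u_1,\dots,u_t\in\F[X]$ be independent over $\E(X)$. There are $\sigma_1,\dots,\sigma_t\in\Gal(\F/\E)$ such that the matrix $M=(\sigma_a u_{a'})_{a,a'\in[t]}$ is nonsingular and all but $t^2b$ points of $\Omega$ are fixed by every $\sigma_a$.
\end{lemma}

\begin{proof}
Let $Z_\ell\subseteq\F(X)^t$ be spanned by the rows $(\sigma u_1,\dots,\sigma u_t)$, where $\sigma$ is a product of at most $\ell$ generators. If $Z_{\ell+1}=Z_\ell$, then each generator preserves $Z_\ell$. It therefore fixes the reduced row echelon basis of $Z_\ell$, so this basis has entries in $\E(X)$. In that case $Z_\ell=\F(X)^t$, since otherwise a nonzero vector of $\E(X)^t$ would be orthogonal to $(u_1,\dots,u_t)$. As $\dim Z_0=1$, we get $Z_{t-1}=\F(X)^t$. Choose $t$ independent rows among those spanning $Z_{t-1}$. Each of their automorphisms moves at most $tb$ points.
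\end{proof}

\begin{lemma}[Root count]\label{lem:roots}
In the setting of Lemma~\ref{lem:conj}, suppose that $\deg u_a\le\kappa$ for all $a$. For $\omega\in\Omega$, let $N_\omega=\{v\in\E(\omega)^t:\sum_av_au_a(\omega)=0\}$. Then
\[
 \sum_{\omega\in\Omega}\dim_{\E(\omega)}N_\omega\le t(\kappa+t^2b).
\]
\end{lemma}

\begin{proof}
Suppose every $\sigma_a$ fixes $\omega$. Applying these automorphisms to the relation defining $N_\omega$ gives $N_\omega\subseteq\ker M(\omega)$. So $\det M$ vanishes at $\omega$ to order at least $\dim N_\omega$. Such points contribute at most $\deg\det M\le t\kappa$ in total. Each of the at most $t^2b$ other points contributes at most $t$.
\end{proof}

\section{Main theorem and combinatorial consequences}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Increasing $r$ only strengthens the conclusions, so assume $r\ge8/\eps$. Take $\F$ and $A$ from Theorem~\ref{thm:points}. Since $2/r\le\eps/4$, Theorem~\ref{thm:design} gives (a). If $R+\eps>1$, the radii in (b) and (c) are negative and there is nothing more to prove. Assume $R+\eps\le1$, and put $\rho=1-R-\eps/4$.

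For $L\le r$, Lemma~\ref{lem:cz} shows that $L+1$ codewords have average distance at least $\frac L{L+1}\rho$ from any word, which exceeds $\delta_L$ when $L\ge1$. For $L>r$, their average distance is at least that of the nearest $r+1$, and so at least
\[
 \tfrac r{r+1}\,\rho\ \ge\ \rho-\tfrac1{r+1}\ >\ 1-R-\eps\ \ge\ \delta_L .
\]
This proves (b) and the first list bound. If a ball of radius $1-R-\eps=\rho-3\eps/4$ contains $L+1$ codewords, the same estimates give $L\le r$ and $\frac L{L+1}\rho\le\rho-3\eps/4$. Thus $L+1\le4\rho/(3\eps)$, which gives the second list bound.

Finally, every codeword in either list has at least $k+\eps n\ge k+4n/r$ agreements. We run the algorithm of Theorem~\ref{thm:decode} and keep the outputs that lie within the desired radius.
\end{proof}

\section{Reed--Solomon subspace designs}\label{sec:design}

\subsection{Split points and the design bound}

From now on $r\ge8$, the length $n$ is large in terms of $r$, and $1\le k\le n$. Set
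\[
 g=2r^3,\qquad s=4r^2,\qquad\text{so that}\quad(s+1)^{2r}<2^s .
\]

\begin{definition}[Split points]\label{def:split}
Let $[\F:\K]=O_r(1)$. Distinct points $\alpha_1,\dots,\alpha_n\in\F$ are \emph{$r$-split} if $[n]$ has a partition into blocks $I_1,\dots,I_g$, each of size at least $n/(2g)$, such that the following hold.
\begin{enumerate}[label=(\roman*)]
\item The set of all $n$ points has defect $n/r^3$ over $\K$.
\item For each $j$ there are subfields $\E_j,\E_j'\subseteq\F$ of coprime degrees $p_j,p_j'$ over $\K$, with $p_j\ge2^rr^3g$, such that
\[
 \alpha_i=\theta_j\beta_i\qquad(i\in I_j).
\]
Here $\theta_j\in\E_j'$, and the $\beta_i\in\E_j$ have degree $p_j$ and are pairwise nonconjugate over $\K$.
\item Any set of at most $2^s$ exponents $0\le e<n^2$ gives powers $\theta_j^e$ that are linearly independent over $\E_j$.
\end{enumerate}
\end{definition}

Throughout Sections~\ref{sec:design}--\ref{sec:pruning}, the points are $r$-split. Let $\Omega_j\subseteq\E_j$ consist of the $\K$-conjugates of the $\beta_i$ with $i\in I_j$, so that $|\Omega_j|=p_j|I_j|$. By coprimality, the minimal polynomial of $\beta_i$ over $\K$ stays irreducible over $\E_j'$. Hence, for $P\in\E_j'[X]$ and $i\in I_j$,
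\begin{equation}\label{eq:spread}
 P(\alpha_i)=0\quad\Longrightarrow\quad P(\theta_jX)\text{ vanishes at all $p_j$ conjugates of }\beta_i .
\end{equation}

\begin{theorem}[Design bound]\label{thm:design}
For each subfield $\K_0\subseteq\K$ and each $\K_0$-subspace $W\subseteq\F[X]_{<k}$ of dimension at most $r$,
\[
 \sum_{i=1}^n\dim_{\K_0}W_i\le(k+2n/r)\dim_{\K_0}W .
\]
\end{theorem}

\subsection{From split points to a bound on ranks}

The following lemma is shared by the design bound and the decoder. As in~\cite{XYZ26}, we obtain coordinates from a nonzero minor instead of a reduced basis.

\begin{lemma}[Coordinates]\label{lem:coords}
Let $W\subseteq\F[X]_{<k}$ have rank $t$, where $1\le t\le r$. There are a $\K(X)$-linear bijection $c:\Span_{\K(X)}W\to\K(X)^t$ and $\K(\alpha_i)$-subspaces $N_i\subseteq\K(\alpha_i)^t$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item for $f\in W$, the entries of $c(f)$ are polynomials of degree at most $rn$;
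\item for $f\in W_i$, we have $c(f)(\alpha_i)\in N_i$;
\item $\sum_i\dim N_i\le t(k+n/r)$.
\end{enumerate}
If $W$ is a $\K$-subspace, they can be computed efficiently.
\end{lemma}

\begin{proof}
Choose $u_1,\dots,u_t\in W$ independent over $\K(X)$, and expand them in a $\K$-basis of $\F$. The resulting matrix over $\K[X]_{<k}$ has a nonzero $t\times t$ minor $D$. Define $c$ by
\[
 Df=\sum_{a=1}^tc_a(f)\,u_a .
\]
By Cramer's rule, $c_a(f)$ is the same minor with $f$ in place of $u_a$, which gives (a). Let $N_i=\{v\in\K(\alpha_i)^t:\sum_av_au_a(\alpha_i)=0\}$. Evaluating the displayed identity at $\alpha_i$ gives (b). Lemma~\ref{lem:roots}, with $\E=\K$ and $b=n/r^3$, gives (c).
\end{proof}

\begin{proposition}[Rank bound]\label{prop:rank}
For $W$ as in Theorem~\ref{thm:design}, $\sum_i\rk W_i\le(k+2n/r)\rk W$.
\end{proposition}

\begin{proof}
We may assume $t=\rk W\ge1$. Take $c$ and $N_i$ from Lemma~\ref{lem:coords}. Let $\mathcal Q\subseteq\K[X]$ be the $\K$-span of the determinants $\det(c(f_1),\dots,c(f_t))$ with $f_1,\dots,f_t\in W$. By multilinearity its dimension $m$ is at most $\binom rt\le2^r$, and its members have degree at most $r^2n<n^2$. Call $i$ \emph{bad} if some nonzero member of $\mathcal Q$ vanishes at $\alpha_i$.

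Suppose $i$ is not bad. Choose $\rk W_i$ members of $W_i$ that are independent over $\K(X)$, and extend them to independent $f_1,\dots,f_t\in W$. Their determinant is a nonzero member of $\mathcal Q$, so the vectors $c(f_a)(\alpha_i)$ are independent. The first $\rk W_i$ of them lie in $N_i$. Thus $\rk W_i\le\dim N_i$.

By Lemma~\ref{lem:coords}(c), it remains to show that at most $n/r$ indices are bad. Take a basis $Q_1,\dots,Q_m$ of $\mathcal Q$ consisting of monic polynomials of distinct degrees, and fix a block $j$. The leading coefficients of the $Q_a(\theta_jX)$ are powers of $\theta_j$ with distinct exponents. By Definition~\ref{def:split}(iii) and~\eqref{eq:leading}, these polynomials are independent over $\E_j(X)$. If $i\in I_j$ is bad, then by~\eqref{eq:spread} they satisfy a nontrivial $\K$-linear relation at each of the $p_j$ conjugates of $\beta_i$. Lemma~\ref{lem:roots}, with $\E=\E_j$, $\Omega=\Omega_j$ and $b=0$, allows at most $2^rr^2n$ such points. So each of the $g$ blocks has at most $2^rr^2n/p_j\le n/(rg)$ bad indices.
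\end{proof}

\subsection{From ranks to dimensions}

We write dimension as an integral of ranks. This is the transfer theorem of~\cite[Theorem 4.4]{AGG26}, recast using the principal partition of a submodular function (see~\cite{Fuj09}).

\begin{proof}[Proof of Theorem~\ref{thm:design}]
All subspaces and dimensions are over $\K_0$. For $\lambda\ge0$, let $\psi_\lambda(S)=\dim S-\lambda\rk S$. For a subspace $S\subseteq W$, let $S^\lambda$ be a subspace of $S$ that maximizes $\psi_\lambda$, and has the largest dimension among the maximizers.

The function $\lambda\mapsto\psi_\lambda(S^\lambda)$ is a maximum of finitely many affine functions. It equals $\dim S$ at $0$, vanishes for large $\lambda$, and has slope $-\rk S^\lambda$ at all but finitely many points. Therefore
\[
 \dim S=\int_0^\infty\rk S^\lambda\,d\lambda .
\]
Since dimension is modular and rank is submodular,
\[
 \psi_\lambda(S^\lambda+W^\lambda)-\psi_\lambda(W^\lambda)\ \ge\ \psi_\lambda(S^\lambda)-\psi_\lambda(S^\lambda\cap W^\lambda)\ \ge\ 0 .
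\]
The choice of $W^\lambda$ now forces $S^\lambda\subseteq W^\lambda$. In particular $(W_i)^\lambda\subseteq(W^\lambda)_i$. Applying Proposition~\ref{prop:rank} to each $W^\lambda$ gives
\[
 \sum_i\dim W_i\le\int_0^\infty\sum_i\rk\,(W^\lambda)_i\,d\lambda\le(k+2n/r)\int_0^\infty\rk W^\lambda\,d\lambda=(k+2n/r)\dim W.\qedhere
\]
\end{proof}

\section{Efficient list decoding}\label{sec:decoding}

Say that $f\in\F[X]_{<k}$ is \emph{close} to $y\in\F^n$ if $f(\alpha_i)=y_i$ for at least $k+4n/r$ indices $i$.

\begin{theorem}[List decoding]\label{thm:decode}
Given $y\in\F^n$, one can efficiently compute $O_r(1)$ polynomials that include all those close to $y$.
\end{theorem}

\subsection{The two steps}

The first step is the dimension reduction of~\cite[Lemma 5.4]{AGG26}. We state it for a general point set, because the second step uses it again.

\begin{lemma}[Interpolation]\label{lem:interp}
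Let $\Omega$ have defect $b$ over $\E$, where $\K\subseteq\E\subseteq\F$. Given a $\K$-subspace $V\subseteq\F[X]_{\le\kappa}$ and a word $z\in\F^\Omega$, one can efficiently compute a $\K$-subspace $U\subseteq V$ with $\rk_\E U<r$ that contains every $f\in V$ agreeing with $z$ at more than $\kappa+|\Omega|/r+r^2b$ points.
\end{lemma}

\begin{theorem}[Pruning a space of low rank]\label{thm:prune}
Given $y\in\F^n$ and a $\K$-subspace $V\subseteq\F[X]_{<k}$ of rank at most $r$, one can efficiently compute $O_r(1)$ members of $V$ that include all those close to $y$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:decode}]
Apply Lemma~\ref{lem:interp} to $\F[X]_{<k}$ and the evaluation points, with $\E=\K$ and $b=n/r^3$. Its threshold is $k-1+2n/r$, so every close polynomial is retained. Then apply Theorem~\ref{thm:prune}.
\end{proof}

\subsection{Finding a space of low rank (Lemma~\ref{lem:interp})}

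\begin{proof}[Proof of Lemma~\ref{lem:interp}]
While $\rk_\E V\ge r$, we shrink $V$ as follows. Choose $u_1,\dots,u_r\in V$ independent over $\E(X)$, and find $\sigma_1,\dots,\sigma_r$ as in Lemma~\ref{lem:conj} by trying all $O_r(1)$ tuples. Solve for $B_1,\dots,B_r\in\F[X]$, of degree at most $|\Omega|/r$ and not all zero, such that
\[
 \sum_{a=1}^rB_a(\omega)\,\sigma_a(z_\omega)=0\qquad(\omega\in\Omega).
\]
This is possible because there are more unknowns than equations. The map $\Psi(f)=\sum_aB_a\,\sigma_a(f)$ is $\K$-linear. If $f(\omega)=z_\omega$ and every $\sigma_a$ fixes $\omega$, then $\Psi(f)(\omega)=0$. So for $f$ as in the statement, $\Psi(f)$ has more than $\kappa+|\Omega|/r$ roots and must be zero. On the other hand, $M$ is nonsingular, so some $\Psi(u_a)$ is nonzero. We replace $V$ by its proper subspace $V\cap\ker\Psi$. There are at most $\dim_\K V=O_r(n)$ rounds.
\end{proof}

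\section{Pruning spaces of low rank}\label{sec:pruning}

We first treat spaces of bounded dimension, then give a criterion for bounded dimension, and finally prove Theorem~\ref{thm:prune} by induction on the rank.

\subsection{Pruning spaces of bounded dimension}

In bounded dimension, a message is determined by a small random sample of its correct symbols~\cite{KRSW23}. Deterministic pruning in this setting is known~\cite{AHS26}, and the sample below is an $\eps$-net in the sense of computational geometry~\cite{Mat95}. We give a direct construction, in the spirit of the frequent-element algorithm of Misra and Gries~\cite{MG82}.

\begin{lemma}[A small sample]\label{lem:net}
Given $\eta>0$ and vectors $(v_i)_{i\in I}$ in $\F^d$, one can compute with $O_{d,\eta}(|I|^2)$ field operations a set $T\subseteq I$ of size $O_{d,\eta}(1)$ with the following property. For every subspace $H$, at most $\eta|I|$ of the $v_i$ lie in $H$ but outside $\Span\{v_\ell:\ell\in T,\ v_\ell\in H\}$.
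\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. We may assume that the vectors span $\F^d$. Let $m=\lceil2d/\eta\rceil$, and call a set of indices \emph{free} if any $d$ or fewer of its vectors are independent. Grow a free set greedily. Whenever it reaches size $m$, delete it from $I$ and start again.

The process stops at a free set $G$ with $|G|<m$ that no remaining index extends. Every remaining vector outside $G$ then lies in the span of fewer than $d$ vectors of $G$. So these vectors split into at most $2^m$ classes, each spanning a space of dimension less than $d$. Apply induction to each class with parameter $\eta/2$. Let $T$ be the union of the resulting samples, the set $G$, and the indices of a basis of $\F^d$.

If $H=\F^d$, the basis suffices. Otherwise $H$ contains fewer than $d$ vectors from each deleted set, and hence at most $d|I|/m\le\eta|I|/2$ deleted vectors. The classes contribute at most $\eta|I|/2$ further exceptions, and $G$ contributes none.
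\end{proof}

\begin{lemma}[Pruning in bounded dimension]\label{lem:small}
Given $\Omega\subseteq\F$, a word $z\in\F^\Omega$, and an $\F$-subspace $U\subseteq\F[X]_{\le\kappa}$ of dimension $O_r(1)$, one can efficiently compute $O_r(1)$ polynomials that include every $h\in U$ agreeing with $z$ at more than $\kappa+|\Omega|/r$ points.
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_d$ be a basis of $U$. Apply Lemma~\ref{lem:net} with $\eta=1/r$ to the vectors $v_\omega=(u_1(\omega),\dots,u_d(\omega),z_\omega)$. For each $S\subseteq T$, output one member of $U$ that agrees with $z$ on $S$, if there is one.

A polynomial $h=\sum_a\lambda_au_a$ agrees with $z$ at $\omega$ exactly when $v_\omega$ lies in the hyperplane $H=(\lambda_1,\dots,\lambda_d,-1)^\perp$. Let $h$ be as in the statement, and let $h'$ be the output for $S=\{\omega\in T:v_\omega\in H\}$. Then $h'$ agrees with $z$ at every $\omega$ with $v_\omega\in\Span\{v_{\omega'}:\omega'\in S\}$. This includes all but $|\Omega|/r$ of the agreement points of $h$. So $h$ and $h'$ coincide at more than $\kappa$ points, and $h'=h$.
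\end{proof}

\subsection{Two ranks bound the dimension}

Bounded rank does not bound dimension, as $\E_j[X]$ shows. It does so if the rank also stays bounded when the variable is scaled by $\theta_j$.

\begin{lemma}[Two ranks]\label{lem:two}
Let $U\subseteq\F[X]$ consist of polynomials of degree less than $n^2/s$, and put $U^*=\{h(X/\theta_j):h\in U\}$. If $\rk_{\E_j}U\le r$ and $\rk_{\E_j}U^*\le r$, then the $\E_j$-span of $U$ has dimension at most $2r\,3^s$.
\end{lemma}

\begin{proof}
Replace $U$ by its $\E_j$-span, which changes neither rank. By~\eqref{eq:leading}, the leading coefficients of the members of $U\cup U^*$ span an $\E_j$-space $\Lambda$ of dimension at most $2r$. Let $\mathcal D$ be the set of degrees of nonzero members of $U$. Filtering $U$ by degree gives $\dim U\le2r|\mathcal D|$. For each $e\in\mathcal D$, the leading coefficients of a polynomial of degree $e$ in $U$ and of its image in $U^*$ give an element $\lambda_e\ne0$ with
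\[
 \lambda_e\in\Lambda\qquad\text{and}\qquad\theta_j^e\lambda_e\in\Lambda .
\]

Let $\mathcal D_0\subseteq\mathcal D$ be maximal subject to having distinct subset sums. Every member of $\mathcal D$ is a combination of $\mathcal D_0$ with coefficients in $\{-1,0,1\}$, so $|\mathcal D|\le3^{|\mathcal D_0|}$. It suffices to show that $|\mathcal D_0|<s$.

Otherwise, take $J\subseteq\mathcal D_0$ of size $s$. By Definition~\ref{def:split}(iii), the $2^s$ elements
\[
 \theta_j^{\,\sum_{e\in J'}e}\prod_{e\in J}\lambda_e\qquad(J'\subseteq J)
\]
are independent over $\E_j$. But each is a product of $s$ elements of $\Lambda$. They therefore lie in the span of the degree-$s$ monomials in a basis of $\Lambda$, and there are at most $(s+1)^{2r}<2^s$ such monomials. This is a contradiction.
\end{proof}

\subsection{Lowering the rank (Theorem~\ref{thm:prune})}

\begin{proof}[Proof of Theorem~\ref{thm:prune}]
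We use induction on $t=\rk V$. If $t=0$, output the zero polynomial. Otherwise apply Lemma~\ref{lem:coords} to $V$, and put
\[
 \nu_j=\frac1t\sum_{i\in I_j}\dim N_i,\qquad\text{so that}\qquad\sum_{j=1}^g\nu_j\le k+n/r .
\]
Say that $f\in V$ is \emph{good for block $j$} if it has at least $\nu_j+3|I_j|/r$ agreements with $y$ in $I_j$. These thresholds sum to at most $k+4n/r$, so every close $f$ is good for some block. We carry out the following steps for each $j$ and take the union of the outputs.

\paragraph{Step 1: a linear map.}
Find a nonzero $w\in\E_j'[X]^t$, with entries of degree at most $p_j\nu_j$, such that
\[
 \langle w(\alpha_i),v\rangle=0\qquad(i\in I_j,\ v\in N_i).
\]
Each basis vector of each $N_i$ imposes one equation in the field $\E_j\E_j'$, that is, $p_j$ linear equations over $\E_j'$. This gives $tp_j\nu_j$ equations in $t(\lfloor p_j\nu_j\rfloor+1)$ unknowns, so $w$ exists. Define a $\K$-linear map on $V$ by
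\[
 P_f=\langle w,c(f)\rangle\in\E_j'[X],\qquad\pi(f)=P_f(\theta_jX).
\]
Since $|\Omega_j|\ge p_jn/(2g)\ge r^2n$, the degree of $\pi(f)$ is at most
\[
 p_j\nu_j+rn\ \le\ \kappa:=p_j\nu_j+|\Omega_j|/r .
\]
Note that $\kappa\le2p_jn<n^2/s$. Also $\rk\ker\pi<t$, since $c(\ker\pi)$ is orthogonal to $w\ne0$.

\paragraph{Step 2: a new received word.}
For $i\in I_j$, find $f_i\in V$ with $f_i(\alpha_i)=y_i$, taking $f_i=0$ if there is none. Define $z\in\F^{\Omega_j}$ by setting $z_\omega=\pi(f_i)(\omega)$ for each conjugate $\omega$ of $\beta_i$.

Suppose $f\in V$ and $f(\alpha_i)=y_i$. Then $c(f-f_i)(\alpha_i)\in N_i$, so $P_{f-f_i}(\alpha_i)=0$. By~\eqref{eq:spread}, $\pi(f)$ agrees with $z$ at all $p_j$ conjugates of $\beta_i$. Hence, if $f$ is good for block $j$, the number of agreements between $\pi(f)$ and $z$ is at least
\[
 p_j\nu_j+3|\Omega_j|/r\ >\ \kappa+|\Omega_j|/r .
\]

\paragraph{Step 3: decoding the new word.}
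Apply Lemma~\ref{lem:interp} to $\pi(V)$ and $z$, with $\E=\E_j$, $\Omega=\Omega_j$ and $b=0$. We get $U\subseteq\pi(V)$ with $\rk_{\E_j}U<r$ that contains $\pi(f)$ for every good $f$. The set $U^*$ of Lemma~\ref{lem:two} consists of polynomials $P_f$, and these are $\K[X]$-combinations of the $t$ entries of $w$. So $\rk_{\E_j}U^*\le r$ as well, and $\Span_\F U$ has dimension at most $2r\,3^s$. Lemma~\ref{lem:small} now gives a list $\mathcal H$ of size $O_r(1)$ that contains $\pi(f)$ for every good $f$.

\paragraph{Step 4: recursion.}
For each $h\in\mathcal H\cap\pi(V)$, find $f_h\in V$ with $\pi(f_h)=h$. Run the algorithm on the space $\ker\pi$ and the word $y'=(y_i-f_h(\alpha_i))_{i\in[n]}$, and output each result plus $f_h$. If $f$ is close to $y$ and good for block $j$, then $h=\pi(f)$ is one of the polynomials tried. For this $h$, the difference $f-f_h$ lies in $\ker\pi$ and is close to $y'$. By induction, $f$ is output.

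\medskip
The recursion has depth at most $r$ and branches $O_r(1)$ ways at each node, and the work at each node is efficient. This gives the bounds on the output size and the running time.
\end{proof}

\section{Split points: an explicit construction}\label{sec:points}

The construction adapts that of~\cite[Theorem 7.2]{AGG26}.

\begin{theorem}[Explicit split points]\label{thm:points}
Let $r\ge8$, let $n$ be large in terms of $r$, and let $q=|\K|\ge n$. An extension $\F/\K$ of degree $O_r(1)$ and $n$ points of $\F$ that are $r$-split can be found deterministically in time $q^{O_r(1)}$.
\end{theorem}

\begin{proof}
Fix $2g$ distinct primes $p_j,p_j'$, depending only on $r$, with
\[
 p_j\ge2^rr^3g,\qquad p_j'\ge2^s(p_j+2)+2 .
\]
Construct $\F/\K$ of degree $\prod_jp_jp_j'$ by exhaustive search for an irreducible polynomial. Let $\E_j$ and $\E_j'$ be its subfields of degrees $p_j$ and $p_j'$. Divide $[n]$ into $g$ blocks as evenly as possible. Their sizes lie between $n/(2g)$ and $2n/g=n/r^3$.

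The set $\E_j\setminus\K$ consists of $(q^{p_j}-q)/p_j\ge q\ge n$ conjugacy classes. Choose the $\beta_i$, for $i\in I_j$, from different classes.

There are at most $q^{2^s(p_j+2)}$ nonzero polynomials over $\E_j$ with at most $2^s$ terms and degree less than $n^2\le q^2$. Each has fewer than $q^2$ roots, so together they have fewer than $q^{p_j'}$ roots. Exhaustive search therefore finds $\theta_j\in\E_j'$ that is a root of none of them; in particular $\theta_j\ne0$. Setting $\alpha_i=\theta_j\beta_i$ gives (ii) and (iii) of Definition~\ref{def:split}.

By the Chinese remainder theorem, $\Gal(\F/\K)$ is the direct product of the groups $\Gal(\E_j/\K)$ and $\Gal(\E_j'/\K)$, each acting trivially on the other $2g-1$ subfields. The two factors with index $j$ move only points of block $j$, which gives (i). Finally, points in the same block are clearly distinct. Points in different blocks are distinct too, because a generator of $\Gal(\E_j/\K)$ moves every point of block $j$ and no other point.
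\end{proof}

\begin{remark}
The decoder needs no advice from the search beyond $\F$ and the points. For $i\in I_j$ we have $\E_j'\cap\alpha_i\E_j=\theta_j\K$, so linear algebra recovers $\theta_j$ up to a factor in $\K^*$. Rescaling $\theta_j$ by such a factor, and the $\beta_i$ by its inverse, preserves Definition~\ref{def:split}.
\end{remark}

\end{document}
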